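\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}

\begin{document}
\title{Every four-point set in the plane is a Winner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite set $G$ in the Euclidean plane. Two players alternately
claim points of the plane, and the first to own a congruent copy of
$G$ wins. The set $G$ is called a {\em Winner} if the first player has
a winning strategy. Pegden constructed a five-point set that is not a
Winner, and asked whether there is such a set with four points.

We show that there is none: for every four-point set, the first player
can win within eleven moves. Thus five is the least size of a set that
is not a Winner. We also prove Pegden's conjecture on fair wins for
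strategies of bounded length.
\end{abstract}

\section{Introduction}

Let $G$ be a finite set of points in the plane. A {\em copy} of $G$ is
its image under an isometry. In the {\em $G$-achievement game}, two
players, called Player~1 and Player~2, alternately claim one free
point of the plane, and Player~1 starts. The first player who owns all
the points of a copy of $G$ wins. If this never happens, the play is a
draw. Following Beck~\cite{Beck08}, we call $G$ a {\em Winner} if
Player~1 has a winning strategy.

This is a {\em strong} positional game, that is, both players have the
same goal. By strategy stealing Player~2 cannot have a winning
strategy, so the question is whether he can force a draw. On an
infinite board he may be able to do so even when he cannot block his
opponent, by making an endless sequence of threats. See~\cite{HKNPRS17}
for an example of this in Ramsey games. The following is known about
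the $G$-achievement game.

\paragraph{Building a copy.} Beck~\cite{Beck08} proved that for every
finite $G$, Player~1 can occupy a copy of $G$ if he is not required to
do so before his opponent.

\paragraph{Building a copy first.} Every set of at most three points
is a Winner, and particular Winners with four and five points are
known (see~\cite{Beck08,Pegden08}). On the other hand,
Pegden~\cite{Pegden08} answered a question of Beck by constructing a
five-point set for which Player~2 can force a draw. This left one size
undecided, and Pegden asked whether Player~2 has a drawing strategy
for some four-point set.

\paragraph{Building a copy a full round ahead.} A {\em round} consists
of a move of Player~1 and the reply of Player~2. A win of Player~1 is
{\em fair} if Player~2 has no copy even when he is allowed to finish
the last round. Pegden~\cite[Conjecture~3.3]{Pegden08} conjectured
that there is no finite $G$ for which Player~1 can force a fair win.
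He observed that this holds if one point is deleted from the plane,
since Player~2 can then reflect every move in the deleted point.

\paragraph{Our results.} Our main theorem answers Pegden's question on
four-point sets.

\begin{thm}[The four-point game]
\label{thm:four}
For every set $G$ of four points in the plane, Player~1 has a strategy
that wins the $G$-achievement game in at most $11$ of his moves.
\end{thm}

No symmetry or general position is assumed, and $G$ may be collinear.
Together with Pegden's example, the theorem shows that the least size
of a set that is not a Winner is exactly five.

The proof has two parts. In Section~\ref{sec:comb} we find a sequence
of forcing moves that starts from two points and ends with a double
threat. It is played on the difference set $G-G$. The moves are
ordered using a diameter of $G$, so that the forced replies are too
far apart to give Player~2 a threat of his own. A single well-placed
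point may spoil such a sequence. In Section~\ref{sec:opening} we show
how Player~1 obtains an unspoiled one by walking around a generic
equilateral pentagon.

Our second result shows that no win of bounded length, such as the one
above, can be guaranteed to be fair.

\begin{thm}[Fair wins]
\label{thm:fair}
For every finite set $G$ in the plane and every integer $N$, Player~2
has a strategy that prevents a fair win of Player~1 in the first $N$
rounds.
\end{thm}

The strategy depends on $N$, so this does not prove Pegden's
conjecture in full. The short proof is given in
Section~\ref{sec:fair}.

\section{Preliminaries}

We identify the plane with $\C$. For a set $X$ and $a,e\in\C$ we write
$a+eX=\{a+ex:x\in X\}$. If $|e|=1$ then $a+eG$ is a copy of $G$. In
particular, $G-a$ and $a-G$ are copies of $G$.

Until Section~\ref{sec:fair}, $G$ is a fixed set of four points. Let
$L$ be the set of distances between distinct points of $G$. Two points
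of the plane are {\em linked} if their distance belongs to $L$. A {\em
linked triple} is a set of three pairwise linked points, which may be
collinear. Any three points of a copy of $G$ form a linked triple.
Hence a player who owns no linked triple has not won, and cannot win
with his next move.

A {\em combination} of length $k\geq 2$ is a list of pairwise distinct
points
$$
p_0,p_1,\ldots,p_k,\qquad r_2,\ldots,r_k,\qquad r_k'
$$
with the following two properties.
\begin{itemize}
\item[(C1)] For every $2\leq i\leq k$ the set $\{p_0,\ldots,p_i,r_i\}$
contains a copy of $G$. So does the set $\{p_0,\ldots,p_k,r_k'\}$.
\item[(C2)] The set $R=\{r_2,\ldots,r_{k-1}\}$ contains no linked
triple.
\end{itemize}
We call $(p_0,p_1)$ the {\em base} of the combination, and $R$ its set
of {\em replies}. The image of a combination under an isometry is
again a combination.

\begin{lem}
\label{lem:run}
Suppose that it is Player~1's turn, that he owns the base of a
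combination of length $k$, and that all its other points are free. Let
$Y$ be the set of points owned by Player~2. If $Y\cup R$ contains no
linked triple, then Player~1 can win in at most $k$ further moves.
\end{lem}
\begin{proof}
Player~1 claims $p_2,p_3,\ldots,p_k$ in this order, as long as
Player~2 answers each $p_i$ with $r_i$. Just after $p_i$ is claimed,
all the points of Player~2 lie in $Y\cup R$, so he cannot win with his
next move. If $i<k$ and he does not claim $r_i$, then Player~1 claims
it and wins by (C1). If $i=k$, then one of $r_k,r_k'$ is still free
after the move of Player~2, and Player~1 wins by claiming it.
\end{proof}

\section{The forcing sequence}
\label{sec:comb}

In this section we prove that combinations always exist. Sets in which
some difference occurs twice are easy to handle, and we treat them
first. The main case is the last one.

\begin{lem}
\label{lem:comb}
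Every four-point set $G$ has a combination of length at most $6$.
\end{lem}
\begin{proof}
We may translate $G$ freely. There are three cases.

\medskip\noindent{\bf Case 1: some point of $G$ is the midpoint of two
others.} Write $G=\{-u,0,u,w\}$, and take
$$
(p_0,p_1,p_2)=(0,u,-u),\qquad r_2=w,\qquad r_2'=-w.
$$
These five points are distinct, since $w\notin\{0,u,-u\}$. The copies
$G$ and $-G$ give (C1), and $R$ is empty.

\medskip\noindent{\bf Case 2: Case 1 does not hold, but two distinct
ordered pairs of points of $G$ have the same nonzero difference.} If
the two pairs had a common point, it would be the midpoint of the
other two points. So the pairs are disjoint, and we may write
$G=\{0,u,v,u+v\}$. Take
$$
(p_0,\ldots,p_4)=(0,\,u,\,v,\,-u,\,-v),\qquad
(r_2,r_3,r_4,r_4')=(u+v,\;v-u,\;u-v,\;-u-v).
$$
The copies $G$, $G-u$, $G-v$ and $G-u-v$ give (C1). Property (C2)
holds because $|R|=2$.

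The nine points are $su+tv$ with $s,t\in\{-1,0,1\}$. Since $u,v\neq0$,
two of them can coincide only if $v=\pm u$, $v=\pm2u$ or $u=\pm2v$.
The first possibility contradicts $|G|=4$. If $v=2u$ then $u$ is the
midpoint of $0$ and $v$, and if $v=-2u$ then $0$ is the midpoint of
$u$ and $u+v$. Both are excluded, and by symmetry so is $u=\pm2v$.
Hence the nine points are distinct.

\medskip\noindent{\bf Case 3: the twelve differences $x-y$, for
distinct $x,y\in G$, are all distinct.} Write $G=\{0,u,v,w\}$, where
$0$ and $w$ are at maximum distance. Thus $|w|=\max L$. Take $p_0=0$
and $p_1=u$, and continue as in the following table. In the last row,
the third entry is $r_6'$.
$$
\begin{array}{c|c|c|rcl}
i & p_i & r_i & \multicolumn{3}{c}{\text{copy of } G}\\ \hline
2 & v   & w   & G   &=& \{0,\;u,\;v,\;w\}\\
3 & v-u & v-w & v-G &=& \{v,\;v-u,\;0,\;v-w\}\\
4 & -u  & w-u & G-u &=& \{-u,\;0,\;v-u,\;w-u\}\\
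5 & -v  & -w  & -G  &=& \{0,\;-u,\;-v,\;-w\}\\
6 & u-v & w-v & G-v &=& \{-v,\;u-v,\;0,\;w-v\}\\
6 & u-v & u-w & u-G &=& \{u,\;0,\;u-v,\;u-w\}
\end{array}
$$
The thirteen points used are $0$ and the twelve differences, so they
are distinct. The last column gives (C1).

It remains to check (C2). Let $x\in\{u,v\}$. Then $|x|\leq|w|$ and
$x\neq w$, so by the parallelogram law
$$
|2w-x|^2=2|w|^2+2|w-x|^2-|x|^2\geq|w|^2+2|w-x|^2>|w|^2.
$$
Since $r_2-r_3=2w-v$ and $r_4-r_5=2w-u$, neither of the pairs
$\{r_2,r_3\}$ and $\{r_4,r_5\}$ is linked. Any three points of
$R=\{r_2,r_3,r_4,r_5\}$ include one of these two pairs. Therefore $R$
contains no linked triple.
\end{proof}

\section{The opening}
\label{sec:opening}

In this section we prove Theorem~\ref{thm:four}. Fix a combination of
length at most $6$. After rescaling $G$ and moving the combination, we
may assume that its base is $(0,1)$.

Let $Z$ be the set of all points other than $0$ and $1$ that either
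belong to the combination or are linked to two distinct points of $R$.
These are the points from which Player~2 might spoil the combination.
Two circles with distinct centers meet in at most two points, so $Z$
is finite. Note that $R\subseteq Z$.

\paragraph{A generic pentagon.} We attach an image of $Z$ to each side
of a pentagon, in such a way that different images do not interact.
Indices of vertices and sides are taken modulo $5$, with
representatives $1,\ldots,5$.

\begin{lem}
\label{lem:pentagon}
Let $a$ and $b$ be distinct points. There are distinct points
$a_1=a,a_2,\ldots,a_5$, with $|a_{i+1}-a_i|=1$ for every $i$, such
that the six sets
$$
Z_0=\{b\},\qquad Z_i=a_i+(a_{i+1}-a_i)Z\quad(1\leq i\leq5)
$$
have the following properties.
\begin{itemize}
\item[(P1)] None of them contains any of $a_1,\ldots,a_5$.
\item[(P2)] For $0\leq i<j\leq5$, no point of $Z_i$ is equal or linked
to a point of $Z_j$.
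\end{itemize}
\end{lem}
\begin{proof}
Start with a regular pentagon with unit sides and $a_1=a$, and write
$e_i=a_{i+1}-a_i$. We use two kinds of small perturbation, both of
which keep $a_1=a$ and keep the pentagon strictly convex with unit
sides. First, we may rotate the whole pentagon about $a_1$. Second, we
may rotate any three consecutive vectors $e_i,e_{i+1},e_{i+2}$ through
independent small angles. Indeed, strict convexity gives
$0<|e_{i+3}+e_{i+4}|<2$, so the remaining two unit vectors can be
adjusted continuously to keep $e_1+\cdots+e_5=0$.

Properties (P1) and (P2) consist of finitely many conditions, each
stating that a distance avoids a finite set. Once such a condition
holds, it survives all sufficiently small perturbations. So we can
impose the conditions one at a time, provided that each can be
achieved by an arbitrarily small perturbation.

We begin with (P1). For $1\leq i\leq 5$ we need
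$(a_j-a_i)/e_i\notin Z$. This holds for $j=i$ and $j=i+1$, since
$0,1\notin Z$. For $j=i+2$, $i+3$ and $i-1$ the quotient equals,
respectively,
$$
1+\frac{e_{i+1}}{e_i},\qquad
1+\frac{e_{i+1}+e_{i+2}}{e_i},\qquad
-\frac{e_{i-1}}{e_i}.
$$
In the first two cases rotate $e_{i+1}$ while keeping $e_i$ and
$e_{i+2}$ fixed. In the third, rotate $e_{i-1}$ while keeping $e_i$
fixed. The quotient moves along a circle, and so leaves the finite set
$Z$. A rotation of the whole pentagon ensures that no vertex equals
$b$.

For (P2) we need certain distances to avoid $L\cup\{0\}$. We use the
following fact. If $s$ and $t$ are nonzero vectors and $t$ is rotated,
then $|s+t|$ takes any given value for at most two directions of $t$.

Let $x\in Z_i$ with $i\geq1$. Then $x-b=(a_1-b)+(x-a_1)$, and both
terms are nonzero by (P1). A rotation of the whole pentagon therefore
gives $|x-b|\notin L\cup\{0\}$.

Any two sides of a pentagon are either consecutive or separated by one
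side. Let $x=a_i+ze_i$ with $z\in Z$, and let $z'\in Z$. If
$y=a_{i+1}+z'e_{i+1}$, then
$$
y-x=(1-z)e_i+z'e_{i+1}.
$$
Both terms are nonzero, since $z\neq1$ and $z'\neq0$, and it suffices
to rotate $e_{i+1}$ while keeping $e_i$ fixed. If
$y=a_{i+2}+z'e_{i+2}$, then
$$
y-x=\big((1-z)e_i+e_{i+1}\big)+z'e_{i+2}.
$$
Here we first rotate $e_{i+1}$, if necessary, to make the bracket
nonzero. Then we rotate $e_{i+2}$ while keeping $e_i$ and $e_{i+1}$
fixed. In both cases we obtain $|y-x|\notin L\cup\{0\}$, as required.
\end{proof}

\paragraph{Player 1's strategy.} Denote the successive moves of
Player~2 by $b_1,b_2,\ldots$. Player~1 starts with an arbitrary point
$a_1$. After the reply $b_1$, he applies Lemma~\ref{lem:pentagon} with
$a=a_1$ and $b=b_1$. Thus $b_1\in Z_0$. He then claims
$a_2,a_3,a_4,a_5$ in this order, stopping according to the following
rule.
\begin{itemize}
\item If $t\in\{2,3,4\}$ and the reply $b_t$ to $a_t$ is not in
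$Z_{t-1}$, he stops and sets $j=t-1$.
\item Otherwise he reaches $t=5$. The sets $Z_4$ and $Z_5$ are
disjoint by (P2), so after the reply $b_5$ he can choose $j\in\{4,5\}$
with $b_5\notin Z_j$.
\end{itemize}
Finally, he plays the image of the fixed combination under the
isometry $z\mapsto a_j+(a_{j+1}-a_j)z$.

\paragraph{Proof of Theorem~\ref{thm:four}.} Until Player~1 stops,
every point of Player~2 lies in one of the sets $Z_i$. By (P1), each
vertex is therefore free when Player~1 needs it. When he stops, after
$t\leq5$ rounds, he owns $a_j$ and $a_{j+1}$, and we have
\begin{equation}
\label{eq:position}
b_s\in Z_{s-1}\ \text{ for } 1\leq s<t,\qquad
b_t\notin Z_j,\qquad j\geq t-1.
\end{equation}
We verify the assumptions of Lemma~\ref{lem:run}.

The points of the chosen combination outside its base lie in $Z_j$.
This set contains no point of Player~1 by (P1), and no point of
Player~2 by (P2) and~(\ref{eq:position}). So these points are free.

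Let $R_j\subseteq Z_j$ be the set of replies of the chosen
combination, and let $X=\{b_1,\ldots,b_t\}\cup R_j$. If $s<t$, then by
(P2) and~(\ref{eq:position}) the only point of $X$ that can be linked
to $b_s$ is $b_t$. Hence $b_s$ lies in no linked triple of $X$. Next,
by the definition of $Z$, every point linked to two distinct points of
$R_j$ belongs to $Z_j\cup\{a_j,a_{j+1}\}$. The point $b_t$ is not in
this set, so it lies in no linked triple of $X$ either. Finally, $R_j$
contains no linked triple by (C2).

Thus $X$ contains no linked triple. In particular, Player~2 has not
won during the opening. By Lemma~\ref{lem:run}, Player~1 wins after a
total of at most $t+6\leq11$ moves. \qed

\medskip
Every copy used by Player~1 is obtained from $G$ by a rotation and a
translation. So the same proof applies if mirror images do not count
as copies.

\section{Fair wins}
\label{sec:fair}

Here $G$ is an arbitrary finite set. Pegden's reflection strategy
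fails in the whole plane because Player~1 can claim the center. We
replace the reflection by translations that are only locally constant,
on a scale that is halved in each round. The halving is the standard
locality argument from Ehrenfeucht--Fra\"{\i}ss\'e games.

\paragraph{Proof of Theorem~\ref{thm:fair}.} Fix $\Delta>0$ that is at
least the diameter of $G$, and let $\rho_t=2^{N-t}\Delta$. Call two
points {\em partners} if they were claimed in the same round. If $p$
has partner $p^*$, define its {\em shift} by $\sigma(p)=p^*-p$.
Player~2 maintains the following property after each round $t\leq N$:
\begin{equation}
\label{eq:shift}
\sigma(p)=\sigma(q)\quad\text{for all claimed points $p,q$ with }
|p-q|\leq\rho_t.
\end{equation}
Partners have opposite nonzero shifts, so~(\ref{eq:shift}) implies
that $|\sigma(p)|>\rho_t$ for every claimed $p$.

The property is vacuous for $t=0$. Suppose that it holds after round
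$t<N$. Call the points claimed so far {\em old}, and let $x$ be the
next move of Player~1. If no old point is within distance $\rho_{t+1}$
of $x$, then Player~2 claims any point at distance more than
$\rho_{t+1}$ from $x$ and from all old points. This preserves the
property.

Otherwise, let $p$ be an old point with $|x-p|\leq\rho_{t+1}$, and put
$y=x+\sigma(p)$. An old point within distance $\rho_{t+1}$ of $x$ is
within distance $\rho_t$ of $p$, and so has shift $\sigma(p)$.
Likewise, an old point within distance $\rho_{t+1}$ of $y$ is within
distance $\rho_t$ of $p^*$, and so has shift $-\sigma(p)$. In
particular $y$ is not old, since otherwise its partner
$y-\sigma(p)=x$ would be old as well. Also $|x-y|>\rho_t$. Hence
Player~2 can claim $y$, and~(\ref{eq:shift}) holds after round $t+1$.

Now suppose that Player~1 completes a copy of $G$ in round $t\leq N$.
Its diameter is at most $\Delta\leq\rho_t$, so at the end of that
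round all its points have the same shift. Their partners form a
translate of this copy and belong to Player~2. The win is therefore
not fair. \qed

\medskip
It follows that in any counterexample to Pegden's conjecture, Player~2
could postpone the fair win for as long as he likes, although not
forever. We do not know whether such a set exists.

\end{document}
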